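\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Areg}{\A^{\rm reg}}
\newcommand{\Ared}{\A^{\rm red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{length}

\begin{document}

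\title[Singular fibres and components for orthogonal Higgs bundles]{Singular fibres and connected components\\ for orthogonal Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the spectral data of Baraglia and Schaposnik for $SO(p+q,p)$-Higgs bundles from the regular fibres of the Hitchin map to the singular ones. For $q\geq 2$ we determine the connected components of every fibre with reduced spectral curve in terms of its Cayley data. As an application, the moduli space of $SO(n,2)$-Higgs bundles has exactly $3\cdot 2^{2g+1}+4g-8$ components for $n\geq 4$, which settles the case left open in the component count for indefinite orthogonal groups.
\end{abstract}

\maketitle

\section{Introduction}

Higgs bundles give a holomorphic model for the representations of a surface group in a real Lie group, and the Hitchin map cuts this model into fibres which can be studied through spectral curves. This paper concerns the moduli space $\M=\M_{SO(p+q,p)}$ on a compact Riemann surface $\Sigma$ of genus $g\geq2$, and its Hitchin map
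\[
h:\M\longrightarrow\A=\bigoplus_{i=1}^pH^0(\Sigma,K^{2i}).
\]
A point $a=(a_1,\dots,a_p)$ of $\A$ defines a $2p$-fold spectral cover $S$ of $\Sigma$, with a $p$-fold quotient $\bar S$ (see Section~\ref{sec:higgs}). The main theorem of Baraglia and Schaposnik \cite[\S5.3]{BS} describes $h^{-1}(a)$ when $S$ is smooth and $a_p,a_{p-1}$ have no common zero. They point out that monodromy and singular fibres have to be understood before such data can detect components of $\M$, and the same limitation is noted in \cite[\S1]{six}. Here we remove the hypothesis on $a$, and then use the resulting description to count components.

\medskip
\noindent{\bf Spectral data over singular fibres (Sections~\ref{sec:cayley}--\ref{sec:langlands}).}
Suppose only that $a_p$ is not identically zero. The curve $\bar S$ may be singular, reducible or non-reduced, and $a_p$ may have zeros of any order. Theorem~\ref{thm:main} identifies the semistable Higgs bundles over $a$ with the following data, subject to an explicit inequality:
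\begin{itemize}
\item a self-dual sheaf $L$ on $\bar S$, the \emph{Cayley datum}, whose restriction to the zero section gives a torsion sheaf $T_L$ with a perfect symmetric pairing;
\item an oriented quadratic bundle $V_0$ of rank $q$ on $\Sigma$;
\item an isotropic subsheaf $H\subset T_L$ and an anti-isometry $\tau:V_0^*/V_0\to H^\perp/H$.
\end{itemize}
The subsheaf $H$ records where the Higgs field $\beta$ drops rank, and it vanishes on the regular fibres. Theorem~\ref{thm:degenerate} gives the further data needed when $a_p\equiv0$. The method is the gluing of lattices along discriminant forms, which we borrow from Nikulin \cite{Nik}.

Singular fibres have been described for rank two \cite{GOsing}, for $SO(4,\C)$ and its real forms \cite{BBS}, and for $Sp(2n,\C)$ and $SO(2n+1,\C)$ with singularities of $\mathfrak{sl}(2)$-type \cite{Horn}. The cameral descriptions for general real forms in \cite{GPPN,HM,Fruh} treat Higgs fields which are regular at every point of $\Sigma$. No regularity is assumed here, even at the generic point.

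\medskip
\noindent{\bf Components of the fibres (Section~\ref{sec:hecke}).}
Let $q\geq2$ and let $S$ be reduced. Theorem~\ref{thm:fibres} shows that the semistable Higgs bundles with a given Cayley datum form exactly two connected components, distinguished by a Stiefel--Whitney class. Hence
\[
\pi_0\big(h^{-1}(a)\big)\cong\pi_0\big(\M_{Cay}(a)\big)\times\Z_2,
\]
where $\M_{Cay}(a)$ is the space of Cayley data over $a$. For $q=2$ this corrects the count of components of a regular fibre in \cite[\S7.1]{BS} (see Remark~\ref{rem:prym}). The proof adapts Kneser's method of neighbouring lattices \cite{Kne}. The neighbours of a given lattice form a connected variety, and most of the work lies in preserving semistability. A related result is Heinloth's description of the components of stacks of parahoric torsors \cite{Hein}, the kind of stack which appears over regular $a$.

\medskip
\noindent{\bf Components of the moduli space (Sections~\ref{sec:hermitian}--\ref{sec:components}).}
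Aparicio-Arroyo, Bradlow, Collier, Garc\'ia-Prada, Gothen and Oliveira \cite{six} counted the components of $\M$ in every signature except $(n,2)$ with $n\geq4$, where they expected that no further components exist. Combining Section~\ref{sec:hecke} with their work, we obtain the following.
\begin{itemize}
\item \emph{Groups of Hermitian type.} Theorem~\ref{thm:hermitian} confirms this expectation. For $n\geq4$, each non-zero, non-maximal Toledo invariant gives exactly two components, and
\[
|\pi_0(\M_{SO(n,2)})|=3\cdot2^{2g+1}+4g-8.
\]
The corresponding connectedness result for $n=3$ is due to Gothen and Oliveira \cite{GOquad}.
\item \emph{Monodromy.} For $p,q\geq2$, Theorem~\ref{thm:components} shows that every component of $\M$ maps onto $\A$, and that the components are classified by the monodromy orbit of $L$ and one Stiefel--Whitney class. The exotic components are those where $L$ is pulled back from $\Sigma$.
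\end{itemize}

\section{Higgs bundles and the Hitchin fibration}\label{sec:higgs}

We regard $\Sigma$ as an algebraic curve, with canonical bundle $K$ and function field $F$. For a vector bundle $U$ we write $U_F$ for the generic fibre, $U|_x$ for the fibre at $x$, and $U_x$ for the completed stalk, which is a free module over $\C[[z]]$. The integers $p$ and $q$ are positive.

\subsection{$SO(p+q,p)$-Higgs bundles}
These are triples $(V,W,\beta)$, where $V$ and $W$ are orthogonal bundles of ranks $p+q$ and $p$ with a chosen isometry $\det V\cong\det W$, and $\beta:W\to V\otimes K$. We set
\[
\gamma=\beta^t:V\to W\otimes K,\qquad\psi=\gamma\beta:W\to W\otimes K^2.
\]
The symmetric map $\psi$ is called $\beta_F$ in \cite{BS}. The triple is \emph{semistable} if $\deg V'+\deg W'\leq0$ for all isotropic subbundles $V'\subset V$, $W'\subset W$ such that
\begin{equation}\label{eq:invariant}
\beta(W')\subset V'\otimes K,\qquad\gamma(V')\subset W'\otimes K.
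\end{equation}

\subsection{Spectral curves}
The Hitchin map is defined by $\det(\xi-\psi)=\xi^p+a_1\xi^{p-1}+\dots+a_p$. We use the standard facts that semistable objects have a moduli space $\M$, constructed as a good quotient, that $h:\M\to\A$ is proper, and that $\M$ is homeomorphic to the character variety of $\pi_1(\Sigma)$ in $SO(p+q,p)$; see \cite{Schmitt,GGM1,six}.

The characteristic polynomial cuts out a curve $\bar\pi:\bar S\to\Sigma$ in the total space of $K^2$, of arithmetic genus $g_{\bar S}=(2p^2-p)(g-1)+1$. Substituting $\xi=\eta^2$ gives the curve $S$ in the total space of $K$. We shall use two dense Zariski open sets
\[
\Areg\subset\Ared\subset\A.
\]
The set $\Ared$ is where $S$ is reduced, that is, where $\bar S$ is reduced and $a_p\not\equiv0$. The set $\Areg$ is the one considered in \cite{BS}, where $S$ is smooth and $a_p,a_{p-1}$ have no common zero. Over $\Areg$ the curve $\bar S$ is smooth and $a_p$ has simple zeros.

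\section{A Cayley type correspondence:\\ Orthogonal sheaves on the spectral curve}\label{sec:cayley}

The pair $(W,\psi)$ is a $K^2$-twisted $GL(p,\R)$-Higgs bundle. Let $\M_{Cay}$ be the moduli space of semistable such pairs, let $h_{Cay}:\M_{Cay}\to\A$ be its Hitchin map, and put $\M_{Cay}(a)=h_{Cay}^{-1}(a)$.

\subsection{Orthogonal sheaves}
\begin{Definition}
An \emph{orthogonal sheaf} on $\bar S$ is a pure one-dimensional coherent $\CO_{\bar S}$-module $L$, of the same length as $\CO_{\bar S}$ at each generic point, with a symmetric isomorphism $L\to\mathcal Hom(L,\CO_{\bar S})$.
\end{Definition}

\begin{Proposition}\label{prop:BNR}
For every $a\in\A$, setting $W=\bar\pi_*L\otimes K^{p-1}$ and $\psi=\bar\pi_*\xi$ gives an equivalence between orthogonal sheaves on $\bar S$ and pairs $(W,\psi)$ with characteristic coefficients $a$.
\end{Proposition}
\begin{proof}
Without the bilinear forms this is the spectral correspondence, which holds for arbitrary spectral curves \cite{BNR,Schaub,dC}. The relative dualizing sheaf of $\bar\pi$ is $\bar\pi^*K^{2p-2}$, so duality for finite maps gives $W^*=\bar\pi_*\mathcal Hom(L,\CO_{\bar S})\otimes K^{p-1}$. A symmetric isomorphism $W\to W^*$ is $\CO_{\bar S}$-linear exactly when $\psi$ is self-adjoint for it.
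\end{proof}

When $\bar S$ is smooth, the isomorphism classes of orthogonal sheaves form the group $\Jac(\bar S)[2]$.

\begin{Lemma}\label{lem:noiso}
If $\bar S$ is reduced, then $W$ has no non-zero $\psi$-invariant isotropic subbundle.
\end{Lemma}
\begin{proof}
At a general point $\psi$ has distinct eigenvalues. Its eigenlines are mutually orthogonal and span the fibre, so none is isotropic. A non-zero invariant subspace contains one of them.
\end{proof}

Thus over $\Ared$ every pair $(W,\psi)$ is stable, and the points of $\M_{Cay}(a)$ are the isomorphism classes of orthogonal sheaves. The assignment $(V,W,\beta)\mapsto(W,\psi)$ is defined in families, so it induces a morphism
\begin{equation}\label{eq:kappa}
\kappa:h^{-1}(\Ared)\longrightarrow h_{Cay}^{-1}(\Ared).
\end{equation}
It is proper, because $h=h_{Cay}\circ\kappa$ is proper and $h_{Cay}$ is separated.

\subsection{Components of the Cayley moduli space}\label{sec:caycomp}
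The space $\M_{Cay}$ is isomorphic to the moduli space of maximal $Sp(2p,\R)$-Higgs bundles, whose components were found in \cite{Gothen} for $p=2$ and in \cite{GGM2} for $p\geq3$. There are $2^{2g}$ \emph{Hitchin components}, which are the sections $a\mapsto L=\bar\pi^*I$ of $h_{Cay}$, for $I\in\Jac(\Sigma)[2]$. The remaining ones are as follows.
\begin{itemize}
\item For $p\geq3$ there is one for each value of $(w_1(W),w_2(W))$. The total is $3\cdot2^{2g}$.
\item For $p=2$ there is one for each value of $(w_1(W),w_2(W))$ with $w_1(W)\neq0$, and one for each $0\leq d<2g-2$, on which $W=N\oplus N^{-1}$ with $\deg N=d$. The total is $3\cdot2^{2g}+2g-4$.
\end{itemize}

\begin{Proposition}\label{prop:cayirr}
Every connected component of $\M_{Cay}$ is irreducible and dominates $\A$.
\end{Proposition}
\begin{proof}
The deformation complex of $(W,\psi)$ is $C^\bullet=\big[\Lambda^2W\to\Sym^2W\otimes K^2\big]$, with differential $[\,\cdot\,,\psi]$. Let $Z$ be zero or a point of $\Sigma$. By Serre duality, $\mathbb H^2(C^\bullet(-Z))$ is dual to the space of symmetric maps $W\to W\otimes K^{-1}(Z)$ which commute with $\psi$. This space vanishes, since $(W,\psi)$ is semistable as a twisted Higgs vector bundle and $\deg K^{-1}(Z)<0$.

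Taking $Z=0$ shows that the stack of semistable pairs is smooth. So $\M_{Cay}$ is normal, and its connected components are irreducible. Taking $Z=x$ shows that evaluation at $x$ is a smooth map to $[\Sym^2\C^p/O(p,\C)]$. Symmetric matrices of corank at least two have codimension three, so those with an eigenspace of dimension at least two have codimension two. As $\dim\Sigma=1$, for a general pair in any component $\psi(x)$ is cyclic for all $x$.

The centralizer of a cyclic symmetric matrix has the basis $1,\psi,\dots,\psi^{p-1}$, which consists of symmetric matrices. For a general pair the differential of $C^\bullet$ is therefore injective on every fibre, and the derivative of the characteristic polynomial identifies its cokernel with $\bigoplus_iK^{2i}$. Hence the derivative of $h_{Cay}$ is an isomorphism there.
\end{proof}

\section{A Langlands type correspondence:\\ Quadratic bundles and discriminant forms}\label{sec:langlands}

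We now recover $(V,\beta)$ from $(W,\psi)$. A \emph{quadratic bundle} is a vector bundle $U$ with a symmetric form $Q_U:U\otimes U\to\CO$, which may degenerate.

\begin{Definition}
Let $U$ be a quadratic bundle and $\Delta$ an orthogonal line bundle. A \emph{realization} of $(U,\Delta)$ of corank $q$ is an orthogonal bundle $V$ of rank $\rk U+q$, with an isometry $\det V\cong\Delta$ and a map $\beta:U\to V$ such that $\beta^*Q_V=Q_U$.
\end{Definition}

The Higgs bundles with a given Cayley datum $(W,\psi)$ are exactly the realizations of corank $q$ of
\begin{equation}\label{eq:U}
U=W\otimes K^{-1},\qquad Q_U=Q_W(\psi\,\cdot\,,\cdot\,),\qquad\Delta=\det W.
\end{equation}
Other choices of $U$ will be needed in Sections~\ref{sec:hermitian} and~\ref{sec:components}.

\subsection{The extension data}
Let $E$ be a non-degenerate quadratic space over $F$. A \emph{lattice} in $E$ is a coherent subsheaf $P$ of the constant sheaf $E$ with $P_F=E$. The form identifies the dual $P^*$ with another lattice in $E$. We call $P$ \emph{integral} if $P\subset P^*$ and \emph{self-dual} if $P=P^*$.

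A generically non-degenerate quadratic bundle $U$ is an integral lattice in $U_F$. Its \emph{discriminant form} is the torsion sheaf $T(U)=U^*/U$, with the perfect symmetric pairing into $F/\CO$ induced by $Q_U$. For $U\subset P\subset U^*$ one has $P^*/U=(P/U)^\perp$. An \emph{anti-isometry} is an isomorphism which changes the sign of the pairing. The next statement is Nikulin's gluing \cite[\S1]{Nik}, with $U$ not required to be saturated in $V$. It also holds in corank zero.

\begin{Proposition}\label{prop:glue}
Let $U$ be generically non-degenerate. Realizations of $(U,\Delta)$ of corank $q$ are equivalent to the following data:
\begin{itemize}
\item a generically non-degenerate quadratic bundle $V_0$ of rank $q$, together with an isometry $\det U_F\otimes\det V_{0,F}\cong\Delta_F$;
\item an isotropic subsheaf $H\subset T(U)$ and an anti-isometry $\tau:T(V_0)\to H^\perp/H$.
\end{itemize}
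Here $V_0=\beta(U)^\perp$, the sheaf $H$ is the torsion of $V/\beta(U)$, and $V\subset U^*\oplus V_0^*$ is the preimage of
\begin{equation}\label{eq:Gamma}
\Gamma=\{(t,t_0)\in H^\perp\oplus T(V_0)\;:\;t+H=\tau(t_0)\}.
\end{equation}
\end{Proposition}
\begin{proof}
In a realization $\beta$ is injective as a map of sheaves, and $V_F=U_F\oplus V_{0,F}$ orthogonally. So a realization amounts to $V_0$ together with a self-dual lattice $V\supset U\oplus V_0$ such that $V\cap V_{0,F}=V_0$, and an isometry of determinants. The latter may be given over $F$, since a generic isometry between orthogonal line bundles has neither zeros nor poles. Such lattices $V$ correspond to subsheaves $\Gamma\subset T(U)\oplus T(V_0)$ with $\Gamma=\Gamma^\perp$ and $\Gamma\cap T(V_0)=0$.

Given $\Gamma$, put $H=\Gamma\cap T(U)=(V\cap U_F)/U$. The projection of $\Gamma$ to $T(U)$ has annihilator $\Gamma^\perp\cap T(U)=H$, so it equals $H^\perp$. In the same way $\Gamma$ projects onto $T(V_0)$. Hence $\Gamma/H$ is the graph of an isomorphism $\tau:T(V_0)\to H^\perp/H$, which is an anti-isometry because $\Gamma$ is isotropic.

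Conversely, the sheaf \eqref{eq:Gamma} is isotropic and meets $T(V_0)$ trivially. Its length is $\len H+\len T(V_0)$, which is half the length of $T(U)\oplus T(V_0)$. Thus $\Gamma=\Gamma^\perp$. The two constructions are mutually inverse and compatible with isomorphisms.
\end{proof}

\begin{Proposition}\label{prop:dim}
The stack of realizations with a given $H$, if non-empty, is smooth of dimension
\[
\tbinom q2(g-1)-(q-1)(\deg U+\len H).
\]
\end{Proposition}
\begin{proof}
Let $U_H\subset U^*$ be the preimage of $H$. The objects in question are the realizations of $U_H$ in which $U_H$ is a subbundle of $V$. Their deformation complex is
\begin{equation}\label{eq:koszul}
\Lambda^2V\longrightarrow V\otimes U_H^*\longrightarrow\Sym^2U_H^*.
\end{equation}
This is the Koszul resolution of $\Lambda^2V_0$ attached to $0\to V_0\to V\to U_H^*\to0$. So there are no obstructions, and the dimension is $-\chi(\Lambda^2V_0)$, where $\deg V_0=\deg U_H=\deg U+\len H$.
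\end{proof}

\subsection{Determinant bundles}\label{sec:det}
Return to \eqref{eq:U}, and suppose that $a_p\not\equiv0$. Then $U$ is generically non-degenerate, $U^*=W\otimes K$, and the discriminant form is
\[
T_L:=T(U)=\bar\pi_*(L/\xi L)\otimes K^p,\qquad(u,v)\mapsto Q_W(\psi^{-1}u,v)\bmod\CO.
\]
The form on $\det U=\det W\otimes K^{-p}$ is that of $\det W$ multiplied by $\det\psi=(-1)^pa_p$. An isometry from $\det W_F$ to $\det U_F\otimes\det V_{0,F}$ is therefore given by tensoring with $\epsilon/\det\psi$, where $\epsilon$ is a meromorphic section of $\det V_0\otimes K^p$ of square norm $(-1)^pa_p$. We call $\epsilon$ an \emph{orientation} of $V_0$. This notion does not involve $L$.

\subsection{Stability}
Let $W'\subset W$ be a $\psi$-invariant subbundle, that is, a saturated subsheaf of $L$, and let $V_0'\subset V_0$ be a subbundle. Write $T'$ for the image of $W'\otimes K$ in $T_L$, and $T_0'$ for the image of $V_0^*\cap V'_{0,F}$ in $T(V_0)$.

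\begin{Proposition}\label{prop:stab}
If $a_p\not\equiv0$, then $(V,W,\beta)$ is semistable if and only if
\begin{equation}\label{eq:stab}
2\chi(W')+\deg V_0'+\len\big(\Gamma\cap(T'\oplus T_0')\big)\leq0
\end{equation}
for all isotropic $\psi$-invariant subbundles $W'\subset W$ and all isotropic subbundles $V_0'\subset V_0$.
\end{Proposition}
\begin{proof}
On $V_F=U_F\oplus V_{0,F}$ we have $\beta(u)=(u,0)$ and $\gamma(u,v)=\psi u$. Let $(V',W')$ be isotropic and satisfy \eqref{eq:invariant}, and put $U'=W'\otimes K^{-1}$. Then $W'$ is $\psi$-invariant and $U'_F\subset V'_F$. If $(u,v)\in V'_F$, then $\psi u\in(W'\otimes K)_F$, and so $u\in U'_F$ because $\psi$ is generically invertible. Hence $V'_F=U'_F\oplus V'_{0,F}$ for an isotropic subbundle $V_0'\subset V_0$. Conversely, this formula turns any $W',V_0'$ as in the statement into an isotropic pair satisfying \eqref{eq:invariant}.

The bundle $V'$ consists of the sections of $(U^*\cap U'_F)\oplus(V_0^*\cap V'_{0,F})$ whose class lies in $\Gamma$. Thus $V'/(U'\oplus V_0')=\Gamma\cap(T'\oplus T_0')$. Since $\deg U'+\deg W'=2\chi(W')$, the left side of \eqref{eq:stab} equals $\deg V'+\deg W'$.
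\end{proof}

If $\bar S$ is reduced, then $W'=0$ by Lemma~\ref{lem:noiso}, and the length in \eqref{eq:stab} vanishes because $\Gamma\cap T(V_0)=0$. Combining this with Propositions~\ref{prop:BNR}, \ref{prop:glue} and~\ref{prop:stab} and Section~\ref{sec:det}, we have proved the following.

\begin{Theorem}\label{thm:main}
Let $a\in\A$ be any point with $a_p\not\equiv0$. Semistable $SO(p+q,p)$-Higgs bundles over $a$ correspond to quadruples $(L,V_0,H,\tau)$ satisfying \eqref{eq:stab}, where
\begin{itemize}
\item[(I)] $L$ is an orthogonal sheaf on $\bar S$;
\item[(II)] $V_0$ is an oriented quadratic bundle of rank $q$ on $\Sigma$;
\item[(III)] $H\subset T_L$ is an isotropic subsheaf, and $\tau:V_0^*/V_0\to H^\perp/H$ is an anti-isometry.
\end{itemize}
Isomorphisms of Higgs bundles correspond to pairs consisting of an isometry of the sheaves $L$ and an oriented isometry of the bundles $V_0$, compatible with $H$ and $\tau$. If $\bar S$ is reduced, then \eqref{eq:stab} says only that every isotropic subbundle of $V_0$ has degree $\leq0$.
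\end{Theorem}

\begin{Remark}
For $a\in\Areg$ the sheaf $T_L$ has length one at each zero of $a_p$. Then $H=0$, and $\tau$ is a choice between two maps at each zero. By \cite[\S4.1]{BS}, $V_0$ is equivalent to an equivariant orthogonal bundle $M$ on the curve $C=\{\zeta^2=a_p\}$. This recovers the triples $(L,M,\tau)$ of \cite[\S5.3]{BS}.
\end{Remark}

\subsection{The fibres with $a_p\equiv0$}
Let $U$ be any quadratic bundle, let $R$ be the kernel of $U\to U^*$, and put $\bar U=U/R$, which is generically non-degenerate. Fix a realization $(\bar V,\bar\beta)$ of $(\bar U,\Delta)$, a vector bundle $I$ and a map $\rho:R\to I$. A \emph{lift} of these data is an orthogonal bundle $V$ containing $I$ as an isotropic subbundle, with an isometry $I^\perp/I\cong\bar V$ and a map $\beta:U\to I^\perp$ inducing $\rho$ and $\bar\beta$. Since $\det V\cong\det\bar V$, a lift is a realization of $(U,\Delta)$.

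\begin{Lemma}\label{lem:lift}
Lifts exist, and they are obtained in two steps. The isomorphism classes of the pair $(I^\perp,\beta)$ form a torsor over $\Ext^1(\bar V/\bar U,I)$, and each has automorphism group $\Hom(\bar V/\bar U,I)$. For a fixed pair, the bundles $V\supset I^\perp$ form a torsor over $H^1(\Sigma,\Lambda^2I)$, and each has automorphism group $H^0(\Sigma,\Lambda^2I)$.
\end{Lemma}
\begin{proof}
The bundle $J=I^\perp$ is an extension of $\bar V$ by $I$, with the form pulled back from $\bar V$. Giving $\beta$ is the same as giving an isomorphism $\rho_*U\cong\bar\beta^*J$ of extensions of $\bar U$ by $I$. As $\bar\beta$ is injective and $\Ext^2$ vanishes on a curve, $\Ext^1(\bar V,I)\to\Ext^1(\bar U,I)$ is onto, so pairs $(J,\beta)$ exist. The Baer difference of two pairs is an extension of $\bar V$ by $I$ with a splitting over $\bar U$, that is, an extension of $\bar V/\bar U$ by $I$. This gives the first step.

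Given $J$, the bundle $V$ exists locally and is locally isomorphic to $I\oplus\bar V\oplus I^*$. Its isometries fixing $J$ pointwise are given by the skew maps $I^*\to I$. The second step follows because $H^2(\Sigma,\Lambda^2I)=0$.
\end{proof}

\begin{Theorem}\label{thm:degenerate}
Let $a\in\A$ be arbitrary. The $SO(p+q,p)$-Higgs bundles over $a$, semistable or not, correspond to the following data:
\begin{itemize}
\item[(I)] an orthogonal sheaf $L$ on $\bar S$, which determines $U$, $\Delta$, $R$ and $\bar U$;
\item[(II)] a generically surjective map $\rho:R\to I$ to a vector bundle;
\item[(III)] data $(V_0,H,\tau)$ for $(\bar U,\Delta)$ as in Proposition~\ref{prop:glue}, with $\rk V_0=q+\rk R-2\rk I$;
\item[(IV)] the two extension data of Lemma~\ref{lem:lift}.
\end{itemize}
\end{Theorem}
\begin{proof}
Given a Higgs bundle, let $I$ be the saturation of $\beta(R)$ in $V$. Since $R$ is the radical of $Q_U$, the subbundle $I$ is isotropic and $\beta(U)\subset I^\perp$. Then $\bar V=I^\perp/I$ is a realization of $(\bar U,\Delta)$ of the stated corank, and $(V,\beta)$ is a lift of it. Conversely, in a lift with $\rho$ generically surjective, $I$ is the saturation of $\beta(R)$. Now apply Propositions~\ref{prop:BNR} and~\ref{prop:glue} and Lemma~\ref{lem:lift}.
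\end{proof}

\section{Hecke modifications and\\ components of the fibres}\label{sec:hecke}

In this section $U$ is a generically non-degenerate quadratic bundle such that the support $D$ of $T(U)$ is non-empty. We consider realizations of $(U,\Delta)$ of corank $q\geq2$. Following Theorem~\ref{thm:main}, we call a realization \emph{semistable} if all non-zero isotropic subbundles of $V_0$ have degree $\leq0$, and \emph{stable} if they have degree $<0$. Semistability is open in families, since the isotropic subsheaves of $V$ killed by $\beta^t$ form a closed subset of the relative Quot scheme.

We write $V\sim V'$ if two realizations are joined by a chain of families with irreducible bases, and $V\approx V'$ if all members of these families can be taken semistable. By openness, any two semistable members of one irreducible family satisfy $V\approx V'$. Both relations preserve $w_2(V)$.

\subsection{Admissible lattices}
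By Tsen's theorem every quadratic form over $F$ in three or more variables is isotropic. So non-degenerate forms over $F$ are classified by rank and determinant. Fix a quadratic space $E_0$ of rank $q$ such that $E=U_F\oplus E_0$ admits an isometry $\det E\cong\Delta_F$, and fix this isometry. A lattice in $E$ is \emph{admissible} if it is self-dual and contains $U$. An admissible lattice $V$ is a realization, with $V_0=V\cap E_0$.

\begin{Lemma}\label{lem:lattices}
A maximal integral lattice in a non-degenerate quadratic space over $F$ has at each point the local form $\langle1,\dots,1\rangle$ or $\langle1,\dots,1,z\rangle$. Admissible lattices exist, and every realization is isomorphic to one.
\end{Lemma}
\begin{proof}
Over $\C[[z]]$ an integral lattice has an orthogonal basis $v_i$ with square norms $z^{m_i}$. If some $m_i\geq2$ we may adjoin $v_i/z$, and if $m_i=m_j=1$ with $i\neq j$ we may adjoin $(v_i+\sqrt{-1}\,v_j)/z$. This proves the first claim. The determinant of $E$ has even valuation at every point, so maximal integral lattices in $E$ are self-dual, and one of them contains $U$. Finally, for any realization $V_{0,F}$ has the rank and determinant of $E_0$. It is thus isometric to $E_0$, and after composing with a reflection if necessary the orientations agree.
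\end{proof}

\subsection{Hecke modifications}
Let $V$ be a self-dual lattice and $\ell\subset V|_x$ an isotropic line. Lift a generator of $\ell$ to a local section $e$ with $Q(e,e)\equiv0\bmod z^2$, and set
\[
V^\ell=\{v\in V:v(x)\perp\ell\},\qquad V(\ell)=V^\ell+\CO\cdot z^{-1}e\quad\text{near }x,
\]
with $V(\ell)=V$ away from $x$. Two lifts of a generator differ by an element of $zV^\ell$, so $V(\ell)$ depends only on $\ell$, and the construction works in families. If $e,f$ is a hyperbolic pair in $V_x$, the modification replaces it by $z^{-1}e,zf$. We read off the following properties.
\begin{itemize}
\item $V(\ell)$ is self-dual, $V\cap V(\ell)=V^\ell$, and $V$ is a modification of $V(\ell)$.
\item $w_2(V(\ell))=w_2(V)+1$, since the loop ${\rm diag}(z^{-1},z,1,\dots,1)$ does not lift to the spin group.
\item For any subspace $E'\subset E$ we have $\deg(V(\ell)\cap E')\leq\deg(V\cap E')+1$.
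\end{itemize}
The lattices $V(\ell)$ are Kneser's neighbours \cite{Kne}. For orthogonal bundles the operation is Abe's $\iota$-transform; see \cite[\S5]{MW}, and also \cite{PZ}.

If $V$ is admissible, then $V(\ell)$ is admissible exactly when $\ell$ is orthogonal to the image of $U|_x$. The \emph{admissible modifications} of $V$ are thus parametrized by a closed subset
\[
\CQ(V)=\{(x,\ell):\ell\subset\beta(U|_x)^\perp\text{ is isotropic}\}\subset\mathbb P(V).
\]
By the third property, all admissible modifications of a stable lattice are semistable. The next lemma is Kneser's argument, and holds in any non-degenerate quadratic space over $F$.

\begin{Lemma}\label{lem:kneser}
Any two self-dual lattices $V,V'$ are joined by a sequence of modifications, made at points where $V$ and $V'$ differ, through lattices containing $V\cap V'$.
\end{Lemma}
\begin{proof}
Suppose that $V_x\neq V'_x$. Let $k\geq1$ be minimal with $z^kV'_x\subset V_x$, and choose $v'\in V'_x$ with $e=z^kv'\notin zV_x$. Then $Q(e,e)\equiv0\bmod z^2$, and $e$ defines an isotropic line $\ell$. Since $Q(e,V'_x)\equiv0\bmod z$, we have $V\cap V'\subset V^\ell$. Moreover $V(\ell)_x$ contains $z^{k-1}v'$, which lies in $V'_x$ but not in $V_x$. So $V(\ell)\cap V'$ is strictly larger than $V\cap V'$, and we conclude by induction on the length of $V'/(V\cap V')$.
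\end{proof}

\begin{Lemma}\label{lem:Q}
For every admissible $V$, the set $\CQ(V)$ is non-empty and connected.
\end{Lemma}
\begin{proof}
The fibre over $x$ is the projective quadric of the space $\beta(U|_x)^\perp$, which has dimension at least $q\geq2$. It is non-empty, and it is connected unless this space is a non-degenerate plane. In that case $\beta$ embeds $U|_x$ as a non-degenerate subspace, so $x\notin D$. Hence the fibres over $D$ are connected. Over $\Sigma\setminus D$ the quadrics form a smooth family, so every irreducible component of $\CQ(V)$ which does not lie over $D$ maps onto $\Sigma$. Each of these components meets each fibre over $D$, and $D\neq\emptyset$.
\end{proof}

\begin{Proposition}\label{prop:stack}
Two realizations satisfy $V\sim V'$ if and only if $w_2(V)=w_2(V')$. Both values of $w_2$ occur.
\end{Proposition}
\begin{proof}
By Lemmas~\ref{lem:lattices} and~\ref{lem:kneser} there is a sequence of admissible modifications $V=V^0,V^1,\dots,V^k=V'$. If $w_2(V)=w_2(V')$, then $k$ is even. The lattices $V^{2j}$ and $V^{2j+2}$ both belong to the connected family $\CQ(V^{2j+1})$, so $V\sim V'$. A single modification changes $w_2$.
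\end{proof}

\subsection{Stability}
The chains just constructed may pass through unstable lattices. For $q\geq3$ we shall move them into the semistable locus by further modifications at auxiliary points.

\begin{Lemma}\label{lem:generic}
Let $q\geq3$, let $P$ be admissible, and let $Y\supset D$ be a finite set. Then $P$ can be made semistable by an even number of admissible modifications at points outside $Y$.
\end{Lemma}
\begin{proof}
Let $\hat P$ be a maximal integral lattice in $E_0$ containing $P\cap E_0$. The group $\pi_1(\Sigma)$ maps onto a free group of rank two, and hence onto the symmetric group $\mathfrak S_q$. The standard representation then gives an orthogonal bundle $G$ of rank $q-1\geq2$, which is a stable vector bundle by the theorem of Narasimhan and Seshadri. Consider the quadratic bundle
\[
M=A\oplus G,\qquad A=\det\hat P\otimes\det G.
\]
The form on $A$ is non-zero, so $\deg A\leq0$. A non-zero subbundle of $M$ of degree $\geq0$ therefore contains $G$ or equals $A$. Hence all non-zero isotropic subbundles of $M$ have negative degree.

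The space $M_F$ has the rank and determinant of $E_0$, so we may regard $M$ as a lattice in $E_0$. By Lemma~\ref{lem:lattices}, $M_x$ and $\hat P_x$ are isometric for every $x$. For $x\in Y$, choose $g_x\in O(E_0\otimes_F\C((z)))$ with $g_xM_x=\hat P_x$, and write it as a product of reflections. Some reflection preserves $M_x$, so we may assume that the number of factors is the same for all $x\in Y$. Approximate the reflection vectors by vectors of $E_0$, simultaneously at all points of $Y$. As the stabilizer of $M_x$ is open, this gives $g\in O(E_0)$ with $gM_x=\hat P_x$ for all $x\in Y$.

Let $P'$ be the lattice equal to $P$ at the points of $Y$ and to $U\oplus gM$ elsewhere. It is admissible, and it is stable because $P'\cap E_0\subset gM$. By Lemma~\ref{lem:kneser} it is obtained from $P$ by admissible modifications outside $Y$. If their number is odd, we make one more, and the result is semistable.
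\end{proof}

\begin{Proposition}\label{prop:ss}
Two semistable realizations satisfy $V\approx V'$ if and only if $w_2(V)=w_2(V')$. Both values of $w_2$ occur among semistable realizations.
\end{Proposition}
\begin{proof}
{\bf Case $q\geq3$.} Both values occur by Proposition~\ref{prop:stack} and Lemma~\ref{lem:generic}. Let $V,V'$ be semistable with the same $w_2$, and split the families in the proof of Proposition~\ref{prop:stack} into irreducible components. We obtain admissible lattices $V=P_0,P_1,\dots,P_s=V'$ and $C_1,\dots,C_s$ such that $P_{j-1}$ and $P_j$ lie in one irreducible component $X_j$ of $\CQ(C_j)$. Choose a finite set $Y\supset D$ outside which all these lattices coincide.

Let $B_k$ be the variety of sequences of $2k$ successive admissible modifications at points outside $Y$. It is the same variety for each of the above lattices $P$, and we write $P^b$ for the result of applying $b\in B_k$ to $P$. It is irreducible, being a tower of smooth morphisms whose fibres are bundles over $\Sigma\setminus Y$ of smooth quadrics of dimension $q-2\geq1$.

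A sequence can be lengthened by a modification followed by its inverse. So by Lemma~\ref{lem:generic}, for large $k$ each of the open sets $\{b\in B_k:P_j^b\text{ is semistable}\}$ is non-empty. Fix $b$ in their intersection. Removing from $X_j$ the fibres over the points used by $b$ leaves an irreducible family of modifications of $C_j^b$, which contains $P_{j-1}^b$ and $P_j^b$. Thus $P_0^b\approx P_s^b$. The irreducible families over $B_k$ contain the unmodified lattices, so $V\approx P_0^b$ and $V'\approx P_s^b$.

\smallskip
{\bf Case $q=2$, with $E_0$ anisotropic.} Every realization is stable, and Proposition~\ref{prop:stack} applies.

\smallskip
{\bf Case $q=2$, with $E_0$ isotropic.} Let $e_1,e_2$ be an isotropic basis of $E_0$ with $Q(e_1,e_2)=1$. Let $\mathcal L$ be the set of self-dual lattices in $U_F$ containing $U$. It is non-empty by Lemma~\ref{lem:lattices}, since now $\det U_F\cong\Delta_F$. For $P\in\mathcal L$ put $V_P=\CO e_1\oplus P\oplus\CO e_2$.

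For an admissible $V$, put $N_i=V\cap Fe_i$ and $d_i=\deg N_i$. Then $V$ is semistable exactly when $d_1,d_2\leq0$. The bundle $N_i^\perp/N_i$ is a lattice in $e_i^\perp/Fe_i=U_F$, and belongs to $\mathcal L$. Let $Z_i(P,d)$ be the set of semistable $V$ with $N_i^\perp/N_i=P$ and $d_i=d$. Apply Lemma~\ref{lem:lift} with $R=0$ and $I$ a line bundle, so that $\Lambda^2I=0$. As $P/U$ is torsion, the lifts form a family over the vector bundle on $\Pic^d(\Sigma)$ with fibres $\Ext^1(P/U,I)$. This base is irreducible, so any two elements of $Z_i(P,d)$ are related by $\approx$.

Suppose that $V$ is semistable with $d_1\leq-2$. Modifying along $N_1$ at a point outside $D$ gives a stable lattice $V^+$ with degrees $(d_1+1,d_2-1)$, and doing so again gives $V^{++}$ with degrees $(d_1+2,d_2-2)$. The connected family $\CQ(V^+)$ consists of semistable lattices, so $V\approx V^{++}$. Every $\approx$-class therefore meets some $Z_1(P,0)$ or $Z_1(P,-1)$. Note that $V_P\in Z_1(P,0)\cap Z_2(P,0)$.

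Next let $P,P'\in\mathcal L$ be neighbours, say $P'=P(\langle u(x)\rangle)$ with $u\in P_x$ isotropic, and consider the admissible modification $V=V_P(\langle u(x)+e_2\rangle)$. It has $N_1=\CO(-x)e_1$ and $N_2=\CO e_2$. Its stalk contains $w-Q(w,u)e_1$ for all $w\in P_x$, so $N_1^\perp/N_1=P$. It also contains $z^{-1}(u+e_2)$ and all $w\in P_x$ with $w(x)\perp u(x)$, so $N_2^\perp/N_2=P'$. Thus
\[
V\in Z_1(P,-1)\cap Z_2(P',0).
\]
So $Z_1(P,-1)$ is non-empty, and its elements are related by $\approx$ to $V_{P'}$ for every neighbour $P'$ of $P$.

If $\mathcal L$ has one element, we have already seen that there are at most two classes. Otherwise, by Lemma~\ref{lem:kneser}, the neighbour graph on $\mathcal L$ is connected and has no isolated vertex. Then every class contains some $V_P$, and $V_{P'}\approx V_{P''}$ whenever $P'$ and $P''$ have a common neighbour. Again there are at most two classes.

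It remains to see that both values of $w_2$ occur. Take $P\in\mathcal L$ and $x\in D$. There is a non-zero $u\in P|_x$ orthogonal to the image of $U|_x$. The isotropic line $\ell$ spanned by $e_2+u-\frac12Q(u,u)e_1$ differs from $\langle e_1\rangle$ and $\langle e_2\rangle$, so modifying along it does not raise $d_1$ or $d_2$. Hence $V_P$ and $V_P(\ell)$ are both semistable.
\end{proof}

\begin{Theorem}\label{thm:fibres}
Let $q\geq2$. The map
\[
(\kappa,w_2(V)):h^{-1}(\Ared)\longrightarrow h_{Cay}^{-1}(\Ared)\times\Z_2
\]
is proper and surjective, with connected fibres. Hence for every subvariety $B\subset\Ared$, and in particular for every point with reduced spectral curve,
\[
\pi_0\big(h^{-1}(B)\big)\cong\pi_0\big(h_{Cay}^{-1}(B)\big)\times\Z_2.
\]
If $\bar S$ is smooth and $a_p\not\equiv0$, then $h^{-1}(a)$ has exactly $2^{2g_{\bar S}+1}$ connected components.
\end{Theorem}
\begin{proof}
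Properness was noted after \eqref{eq:kappa}. By Theorem~\ref{thm:main}, the fibre of $\kappa$ over $(W,\psi)$ is the image in $\M$ of the semistable realizations of \eqref{eq:U}. Here $D$ is the zero set of $a_p$, which is non-empty. Proposition~\ref{prop:ss} shows that the fibres of $(\kappa,w_2(V))$ are non-empty and connected. A closed surjection with connected fibres induces a bijection on components.
\end{proof}

\begin{Remark}\label{rem:prym}
For $q=2$ and $a\in\Areg$, the fibre covers ${\rm Prym}(C,\Sigma)$ with degree $2^{(4p^2+2p)(g-1)+1}$, and in \cite[\S7.1]{BS} it is stated to consist of that many copies of the Prym variety. By Theorem~\ref{thm:fibres} the covering is not trivial, and there are only $2^{(4p^2-2p)(g-1)+3}$ components. The case $p=1$ gives an independent check, since $SO_0(3,1)\cong PSL(2,\C)$ and the generic Hitchin fibre of this group has two components.
\end{Remark}

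\section{Groups of Hermitian type:\\ Non-maximal $SO(2+q,2)$-Higgs bundles}\label{sec:hermitian}

\subsection{Minima of the Hitchin function}\label{sec:known}
We need two results of \cite{six}, which we state for $p,q\geq2$.
\begin{itemize}
\item[(A)] (\cite[\S\S4, 6]{six}.) There are $2^{2g+1}$ \emph{exotic} components of $\M$. They consist of the Higgs bundles
\[
W=I\otimes(K^{p-1}\oplus K^{p-3}\oplus\dots\oplus K^{1-p}),\qquad V=\big(I\otimes(K^{p-2}\oplus\dots\oplus K^{2-p})\big)\oplus\hat V,
\]
with $\beta=(\beta_0,s)$. Here $I\in\Jac(\Sigma)[2]$, the field $\beta_0$ ranges over the Hitchin section for $SO(p-1,p)$, and $s:I\otimes K^{1-p}\to\hat V\otimes K$ ranges over the polystable $K^p$-twisted $SO(q+1,1)$-Higgs bundles $(\hat V,I,s)$. These components are labelled by $I$ and $w_2(\hat V)$.
\item[(B)] (\cite[Theorem~5.10]{six}, the classification of local minima of the proper function $\|\beta\|^2$.) Every other component contains a Higgs bundle with $\beta=0$ or, when $p=2$, one of the form
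\begin{equation}\label{eq:chain}
W=N\oplus N^{-1},\qquad\beta|_{N^{-1}}=0,\qquad0<\deg N<2g-2.
\end{equation}
\end{itemize}
The points with $\beta=0$ of a given topological type form a moduli space of principal bundles, which is connected. For $p\geq3$ the topological types are the values of $(w_1(W),w_2(W),w_2(V))$, and $\M$ has $3\cdot2^{2g+1}$ components \cite[Theorem~6.1]{six}.

When $p=2$ and $w_1(W)=0$, the class $w_2(W)$ is refined by the Toledo invariant $d=|\deg N|$, where $W=N\oplus N^{-1}$. Let $\M_{d,c}\subset\M$ be the locus with this invariant and with $w_2(V)=c$. What remains for $p=2$ is to control the Higgs bundles \eqref{eq:chain}.

\subsection{The non-maximal components}
Put $n=q+2\geq4$, fix $0<d<2g-2$, and put $m=2g-2-d>0$. Setting $A=N\otimes K^{-1}$ identifies the Higgs bundles \eqref{eq:chain} with triples $(A,V,s)$, where $A$ is a line bundle of degree $-m$, $V$ is an $SO(n,\C)$-bundle, and $s:A\to V$. Let $\CP_c$ be the stack of such triples with $w_2(V)=c$. Let $\CP_c^{ss}$ be the open substack where the associated Higgs bundle is semistable. We study it through the divisor of $s^*Q_V$, much as the determinant of a rank two quadratic pair is used in \cite{GOquad}.

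\begin{Proposition}\label{prop:chains}
The stack $\CP_c^{ss}$ is irreducible if it is non-empty.
\end{Proposition}
\begin{proof}
The deformation complex of a triple is $\CO\oplus\mathfrak{so}(V)\to A^{-1}\otimes V$, where $(t,X)\mapsto Xs-ts$. So every irreducible component of $\CP_c$ has dimension at least
\[
\delta=\chi(A^{-1}\otimes V)-\chi(\CO)-\chi(\mathfrak{so}(V))=\tbinom{n-1}2(g-1)+nm.
\]
Let $\CP_c^\circ$ be the open substack where $b=s^*Q_V\in H^0(\Sigma,A^{-2})$ is non-zero. There the differential of the complex is generically surjective, so $\mathbb H^2=0$ and $\CP^\circ_c$ is smooth of pure dimension $\delta$.

We first show that $\CP_c^\circ$ is irreducible. It maps to the stack $\mathcal B$ of pairs $(A,b)$ with $b\neq0$. The coarse space of $\mathcal B$ is the unramified cover of $\Sym^{2m}\Sigma$ obtained by pulling back the squaring map of $\Pic(\Sigma)$. This cover is connected, since the Abel--Jacobi map is surjective on fundamental groups. Hence $\mathcal B$ is irreducible of dimension $2m$.

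The fibre over $(A,b)$ consists of the realizations of corank $n-1$ of the quadratic line bundle $(A,b)$, with $\Delta=\CO$ and $w_2=c$. The sheaf $T(A)$ has finitely many subsheaves, so by Proposition~\ref{prop:dim} the fibre has dimension at most
\[
\tbinom{n-1}2(g-1)+(n-2)m=\delta-2m.
\]
Every component of $\CP^\circ_c$ therefore dominates $\mathcal B$, and any two components meet a common fibre. The fibres are connected by Proposition~\ref{prop:stack}, which applies because $b$ has $2m>0$ zeros. Thus $\CP_c^\circ$ is connected, and being smooth it is irreducible.

It remains to show that $\CP_c^{ss}\setminus\CP_c^\circ$ has dimension less than $\delta$. At a point of this locus $s\neq0$, as otherwise $N$ would destabilize. The saturation $I$ of $s(A)$ is an isotropic line subbundle, of degree $-e$ say, with $e\leq m$. Semistability applied to $(V',W')=(I,N)$ gives $d\leq e$. So $d\leq m$, which means that $m\geq g-1$.

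The triple is determined by the pair $(V,I)$ and the zero divisor of $s$, which has degree $m-e$. The pairs $(V,I)$ are principal bundles for a parabolic subgroup of $SO(n,\C)$, and they form a smooth stack of dimension
\[
-\chi(\mathfrak{so}(V))+\chi\big(I^{-1}\otimes(I^\perp/I)\big)=\tbinom n2(g-1)+(n-2)(e+1-g).
\]
Subtracting this number and $m-e$ from $\delta$ leaves
\[
(n-3)(m-e)+2m-(g-1)\geq g-1>0.
\]
Only finitely many $e$ occur. Hence $\CP_c^{ss}\cap\CP_c^\circ$ is dense in $\CP_c^{ss}$, and the proposition follows.
\end{proof}

\begin{Theorem}\label{thm:hermitian}
Let $p=2$ and $q\geq2$. For $0<d<2g-2$ and $c\in\Z_2$, the space $\M_{d,c}$ is non-empty and connected. The moduli space of $SO(2+q,2)$-Higgs bundles, and hence the character variety of $\pi_1(\Sigma)$ in $SO(2+q,2)$, has exactly
\[
3\cdot2^{2g+1}+4g-8
\]
connected components.
\end{Theorem}
\begin{proof}
The exotic components have $d=2g-2$, and a semistable Higgs bundle with $\beta=0$ has $w_1(W)\neq0$ or $d=0$. By (B), for $0<d<2g-2$ every component of $\M_{d,c}$ meets the image of $\CP^{ss}_c$. This image is connected by Proposition~\ref{prop:chains}, so $\M_{d,c}$ has at most one component.

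The non-exotic components are therefore distinguished by their topological types. There are $4(2^{2g}-1)$ types with $w_1(W)\neq0$, and $2(2g-2)$ types with $0\leq d<2g-2$. By Section~\ref{sec:caycomp} and Proposition~\ref{prop:cayirr}, each of the corresponding types of $W$ occurs in $h_{Cay}^{-1}(\Ared)$. By Theorem~\ref{thm:fibres} it occurs in $\M$ with both values of $w_2(V)$. Adding the $2^{2g+1}$ exotic components gives the total.
\end{proof}

\begin{Remark}
For $d>0$ the summand $N$ of positive degree is canonical, and it reduces the structure group to the identity component. So the representations in $SO_0(2+q,2)$ with any given non-zero, non-maximal Toledo invariant form exactly two components.
\end{Remark}

\section{Components from spectral data}\label{sec:components}

Over $\Areg$ the map $h_{Cay}$ is a covering with fibre $\Jac(\bar S)[2]$. By Proposition~\ref{prop:cayirr}, its monodromy orbits are in bijection with the components of $\M_{Cay}$. We now compare them with the components of $\M$.

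\begin{Lemma}\label{lem:exotic}
Let $p,q\geq2$. On the exotic components with label $I$ we have $L\cong\bar\pi^*I$. Each exotic component meets $h^{-1}(\Areg)$.
\end{Lemma}
\begin{proof}
In the notation of (A), for $j<p$ the field $\psi$ maps the $j$-th summand of $W$ isomorphically onto the next one twisted by $K^2$, modulo the preceding summands. So $I\otimes K^{p-1}$ generates $W$ under $\psi$, which gives $L\cong\bar\pi^*I$.

The matrix of $\psi$ is that of $\beta_0^t\beta_0$, with $s^*Q_{\hat V}$ added in the upper right corner. Hence $a_1,\dots,a_{p-1}$ are the invariants of $\beta_0$, which are arbitrary, and $a_p$ is a fixed non-zero multiple of $s^*Q_{\hat V}$. The semistable triples $(\hat V,I,s)$ with a prescribed non-zero $s^*Q_{\hat V}$ are the semistable realizations of corank $q$ of a quadratic structure on $I\otimes K^{-p}$, with $\Delta=I$. By Proposition~\ref{prop:ss} they exist for both values of $w_2(\hat V)$. Passing to the associated polystable triple changes neither $s^*Q_{\hat V}$ nor $w_2(\hat V)$.
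\end{proof}

\begin{Theorem}\label{thm:components}
Let $p,q\geq2$. The inclusion and the map $(\kappa,w_2(V))$ induce bijections
\[
\pi_0(\M)\longleftarrow\pi_0\big(h^{-1}(\Areg)\big)\longrightarrow\pi_0(\M_{Cay})\times\Z_2.
\]
Moreover:
\begin{itemize}
\item[(I)] Two Higgs bundles in a regular fibre lie in the same component of $\M$ if and only if they have the same $w_2(V)$ and their line bundles $L$ lie in the same monodromy orbit.
\item[(II)] A Higgs bundle in a regular fibre lies in an exotic component if and only if $L\cong\bar\pi^*I$ for some $I\in\Jac(\Sigma)[2]$, whatever $V_0$ and $\tau$ may be.
\item[(III)] Every connected component of $\M$ contains exactly one irreducible component which maps onto $\A$.
\end{itemize}
\end{Theorem}
\begin{proof}
The right arrow is a bijection by Theorem~\ref{thm:fibres} and Proposition~\ref{prop:cayirr}. We show that the left arrow is onto. The exotic components are reached by Lemma~\ref{lem:exotic}. By Section~\ref{sec:known} and Theorem~\ref{thm:hermitian}, the other components are distinguished from one another by their topological types. Given such a type, Section~\ref{sec:caycomp} provides a non-Hitchin component of $\M_{Cay}$ with the required type of $W$. Over it there is a point of $h^{-1}(\Areg)$ with the required $w_2(V)$. This point is not exotic, by Lemma~\ref{lem:exotic}, so it lies in the given component.

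The counts in Sections~\ref{sec:caycomp} and~\ref{sec:known} and Theorem~\ref{thm:hermitian} give $|\pi_0(\M)|=2|\pi_0(\M_{Cay})|$. So the left arrow is a bijection, and (I) follows. The $2^{2g+1}$ exotic components correspond to pairs whose first entry is a Hitchin component. There are $2^{2g+1}$ such pairs, which proves (II).

For (III), note that over $\Areg$ we have $H=0$, and $\psi$ is everywhere cyclic because $L$ is a line bundle. By \eqref{eq:koszul} and the proof of Proposition~\ref{prop:cayirr}, the deformation complex $\Lambda^2V\oplus\Lambda^2W\to V\otimes U^*$ then has cokernel $\bigoplus_iK^{2i}$. This has no $H^1$, so the stack of Higgs bundles over $\Areg$ is smooth. Thus $h^{-1}(\Areg)$ is normal, and its connected components are irreducible. Their closures are exactly the irreducible components of $\M$ which dominate $\A$, and these map onto $\A$ since $h$ is proper.
\end{proof}

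\section{Concluding remarks}

\subsection{The split case}
Theorems~\ref{thm:main} and~\ref{thm:degenerate} hold for $q=1$, but Theorems~\ref{thm:fibres} and~\ref{thm:components} do not. For $q=1$ and $a\in\Areg$ there are no admissible modifications, and the signs in $\tau$ give the further components described in \cite[\S7.3]{BS}. Lemma~\ref{lem:Q} explains why these invariants disappear as soon as $q\geq2$.

\subsection{Non-reduced spectral curves}
Two questions about non-reduced $S$ are not answered here. For $a_p\equiv0$, we have not expressed semistability in terms of the data of Theorem~\ref{thm:degenerate}. We have also not counted the components of the fibres over $\A\setminus\Ared$. The argument for Theorem~\ref{thm:fibres} does not extend directly, since for non-reduced $\bar S$ the Cayley datum of a semistable Higgs bundle need not be semistable.

\end{document}
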